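\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\el}{\ensuremath{\mathcal{EL}}}
\newcommand{\dlc}{\textit{DL-Lite}}
\newcommand{\dlr}{\textit{DL-Lite}\ensuremath{_{\mathcal R}}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\nl}{\textsc{NL}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Guard}{\mathsf{Guard}}
\newcommand{\Call}{\mathsf{Call}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Done}{\mathsf{Done}}
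\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Short Proofs for Nested Regular Path Queries\\
in Lightweight Description Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Nested two-way regular path queries (N2RPQs) navigate a graph while testing
  for side paths along the way. Bienvenu, Calvanese, Ortiz and \v{S}imkus
  proved that answering them is \exptime-hard in combined complexity already
  in the description logics \dlc{} and \el. We give a short proof of this
  theorem, directly from the definition of alternating Turing machines. A
  fixed knowledge base supplies the infinite binary tree. The query uses the
  tree as a stack, and it reads a tape cell by finding the latest write to it
  on the stack. The construction needs no automata, no normal form for the
  machine, and only one level of nesting. We also give a short proof of the
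  second technical result of the same paper, the \nl{} data complexity of
  conjunctive N2RPQs in \dlr, by cutting the canonical model at a constant
  depth.
\end{abstract}

\section{Introduction}

Navigational queries are a central tool both for graph databases and for data
access under description logic (DL) ontologies. The basic ones are two-way
regular path queries (2RPQs), which ask for a path whose label matches a
regular expression. Nested 2RPQs (N2RPQs) may also require that further paths
start at the objects they visit. Over a finite graph, they can still be
evaluated in polynomial time \citep{PAG10}.

Under an ontology, a query must hold in all models of a knowledge base, and
its paths may run through objects that the data does not name. For the
lightweight DLs \dlc{} and \el, answering 2RPQs remains polynomial in combined
complexity \citep{BOS15}. The central theorem of \citet{BCOS14} is that
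nesting destroys this: answering N2RPQs is \exptime-hard in both logics. The
same paper gives a matching upper bound, and shows that the data complexity of
conjunctive N2RPQs (CN2RPQs) in \dlr{} stays in \nl. Later work has considered
richer fragments of XPath \citep{KRV15}, path queries under existential rules
\citep{BBMT26}, and N2RPQs as a target for query rewriting \citep{ABO26}.

The hardness proof of \citet{BCOS14} first normalizes an alternating Turing
machine. It then builds a TBox, depending on the machine and its input, that
generates both correct and incorrect sequences of transitions. A seven-state
automaton traverses the resulting tree. At the end of each branch it launches
one automaton per tape cell, and these jointly check the branch backwards.

In this paper we give a simpler reduction. We keep the idea of walking through
a tree of computation histories and using nested tests to look towards the
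root, but we make two changes. First, the query tests a move \emph{before}
making it, by looking up the latest values written to the state and to the
scanned cell. Incorrect histories are never visited, so no branch has to be
verified and the TBox need not know the machine. Second, existential,
universal and halting states are all described by rules of a single form, and
the progress made on each rule is kept on the stack. The traversal then needs
no control states, and the query is
\[
  (\Call\cup\Done\cdot\Next)^*\cdot\Done .
\]
Its correctness takes one induction and one invariant
(Section~\ref{sec:lower}). In Section~\ref{sec:data} we also reprove the \nl{}
bound, replacing the original query rewriting and evaluation procedures by a
pigeonhole argument. Neither proof uses a result of \citet{BCOS14}.

Several ingredients are classical. Simulating exponential time with a stack
and polynomial memory goes back to \citet{Cook71}. Related \exptime{} lower
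bounds are known for pushdown systems with regular tests on the stack
\citep{EKS03} and for model checking propositional dynamic logic on pushdown
systems, even fixed ones \citep{GL06}. We claim no novelty for the depth-first
traversal, or for the possibility of fixing the structure. Our stack symbols
are the dotted rules of \citet{Earley70}, and reading memory from a log of
writes is folklore. Section~\ref{sec:data} uses the Feferman--Vaught
composition method; see \citet{Makowsky04}.

\section{Preliminaries}

A \emph{role} is a role name $p$ or its inverse $p^-$. In \el, concepts are
built from $\top$ and concept names using $C\sqcap D$ and $\exists p.C$, and a
TBox is a finite set of inclusions $C\sqsubseteq D$. We abbreviate
$\exists r.\top$ by $\exists r$. A \dlc{} TBox has inclusions
$B\sqsubseteq B'$ and $B\sqcap B'\sqsubseteq\bot$, where each of $B,B'$ is a
concept name or $\exists r$ for a role $r$. The logic \dlr{} adds role
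inclusions $r\sqsubseteq r'$ and $r\sqcap r'\sqsubseteq\bot$. An ABox is a
finite set of assertions $A(a)$ and $p(a,b)$ about
individuals.\footnote{Allowing complex concepts in assertions changes nothing,
since they can be unfolded in logarithmic space using fresh individuals.} A
knowledge base (KB) $\K=(\T,\A)$ consists of a TBox and an ABox.

\paragraph{Semantics.}
Interpretations and models are as usual. A \emph{homomorphism} between
interpretations is a map of their domains that preserves individuals, concept
names and role names. A model of $\K$ is \emph{universal} if it has a
homomorphism into every model of $\K$. Symbols that occur in neither the KB
nor the query at hand are ignored.

\paragraph{Complexity.}
Combined complexity takes the KB and the query as input, while data complexity
fixes the TBox and the query. Our lower bound relies only on the fact that
\exptime{} equals alternating polynomial space \citep{CKS81}.

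\section{Nested Regular Path Queries}

\emph{Nested regular expressions} (NREs) are given by the grammar
\[
  E ::= r \mid A? \mid \{a\}? \mid E\cdot E \mid E\cup E \mid E^* \mid
  \langle E\rangle ,
\]
where $r$ is a role, $A$ a concept name and $a$ an individual. In an
interpretation $\I$, an NRE denotes a binary relation $E^\I$. The operators
$\cdot$, $\cup$ and ${}^*$ are composition, union and reflexive-transitive
closure. The tests $A?$, $\{a\}?$ and $\langle E\rangle$ denote the identity
on $A^\I$, on $\{a^\I\}$ and on the domain of $E^\I$, respectively. We say
that $E$ \emph{leads from $o$ to $o'$} if $(o,o')\in E^\I$.

An N2RPQ is an atom $E(x,y)$. A CN2RPQ is a conjunction of atoms $A(t)$ and
$E(t,t')$ over variables and individuals, with some variables existentially
quantified. A tuple $\vec a$ of individuals is a \emph{certain answer} to $q$
over $\K$ if $q(\vec a)$ holds in all models of $\K$. \emph{Query answering}
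is the problem of deciding this. Homomorphisms preserve the relation denoted
by an NRE, by induction on the NRE. Hence:

\begin{fact}\label{fact:universal}
  If $\I$ is a universal model of $\K$, then $\vec a$ is a certain answer to a
  CN2RPQ $q$ over $\K$ iff $\I\models q(\vec a)$.
\end{fact}

\section{The Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:main}
  N2RPQ answering is \exptime-hard in combined complexity for both \dlc{} and
  \el. This holds even for a fixed KB and for queries in which no
  $\langle\cdot\rangle$ occurs inside another.
\end{theorem}

\begin{proof}
  Fix an alternating Turing machine $M$ that accepts an \exptime-complete
  language in polynomial space. Given an input $w$, we construct an NRE $E$
  such that $M$ accepts $w$ iff $(a,a)$ is a certain answer to $E(x,y)$.

  \step{The knowledge base.}
  The ABox is $\{A(a)\}$. With $r,r'$ ranging over two role names $p_0,p_1$,
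  the TBox is
  \[
    \{A\sqsubseteq\exists r,\ \ \exists r^-\sqsubseteq\exists r'\}
    \ \text{ for \dlc,}
    \qquad
    \{\top\sqsubseteq\exists r\}\ \text{ for \el.}
  \]
  Let $\B$ be the binary tree with domain $\{0,1\}^*$, where
  $a^\B=\varepsilon$, $A^\B=\{\varepsilon\}$, and $p_b$ leads from each $u$ to
  $ub$. It is a model of both KBs. In any model of either KB, every object
  reachable from $a$ has a $p_0$-successor and a $p_1$-successor, so we can
  map $\B$ into that model level by level. Thus $\B$ is universal. By
  Fact~\ref{fact:universal}, we need $E$ to lead from $\varepsilon$ to
  $\varepsilon$ in $\B$ iff $M$ accepts $w$.

  \step{The machine as a set of rules.}
  Let $M$ use the cells $1,\dots,m$ on input $w$. We view a configuration as a
  function $c$ on \emph{registers} $0,\dots,m$. Register $0$ holds the pair of
  state and head position, and register $i\geq1$ holds the symbol in cell $i$.
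  Let $c_0$ be the initial configuration. For a partial function $e$ on
  registers, $c\oplus e$ denotes $c$ overwritten by $e$. As usual, an
  accepting state is a universal state without transitions, and a rejecting
  state is an existential one without transitions.

  For each state $s$, position $i$ and symbol $\sigma$, consider the
  \emph{guard} $g=\{0\mapsto(s,i),\ i\mapsto\sigma\}$. Each transition from
  $(s,\sigma)$ that enters $s'$, writes $\sigma'$ and moves by $d$ gives an
  \emph{update} $\{0\mapsto(s',i+d),\ i\mapsto\sigma'\}$. If $s$ is universal,
  we form one \emph{rule} $(g;e_1,\dots,e_k)$ listing all these updates. If
  $s$ is existential, we form one rule $(g;e)$ for each update $e$. We write a
  rule $t$ as $(g^t;e^t_1,\dots,e^t_{k_t})$, where $k_t\geq0$, and say that it
  \emph{applies} to $c$ if $g^t\subseteq c$. By the definition of alternation,
  $M$ accepts $w$ iff $c_0$ is \emph{accepting}, where the accepting
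  configurations form the least set such that
  \begin{equation}\label{eq:acc}
    \text{if $t$ applies to $c$ and
      $c\oplus e^t_1,\dots,c\oplus e^t_{k_t}$ are accepting, then $c$ is
      accepting.}
  \end{equation}

  \step{The tree as a stack.}
  An \emph{item} is a pair $[t,j]$, where $t$ is a rule and $0\leq j\leq k_t$.
  Intuitively, the first $j$ premises of $t$ have been established and we are
  working on the next one, if there is any. Accordingly, $[t,j]$ \emph{writes}
  the update $e^t_{j+1}$ if $j<k_t$, and it writes nothing if $j=k_t$. A
  \emph{stack} $u$ is a sequence of items, with its top on the right. Let
  $\conf(u)$ be the result of performing its writes on $c_0$, from left to
  right.

  Give the items distinct binary codes of a common length $\ell\geq1$, and
  identify each stack with the node of $\B$ spelled by its codes. For an item
  $z$ with code $b_1\cdots b_\ell$, put
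  \[
    \push\,z=p_{b_1}\cdots p_{b_\ell},\qquad
    \pop\,z=p_{b_\ell}^-\cdots p_{b_1}^- .
  \]
  On stacks, $\push\,z$ leads exactly from $u$ to $uz$, and $\pop\,z$ exactly
  from $uz$ to $u$. To test whether register $i$ holds the value $\gamma$, we
  use
  \[
    \Read_{i,\gamma}=\Big\langle
      \Big(\bigcup_{z\text{ does not write to }i}\pop\,z\Big)^{*}\cdot
      \Big(\Init_{i,\gamma}\ \cup
        \bigcup_{z\text{ writes }\gamma\text{ to }i}\pop\,z\Big)
    \Big\rangle ,
  \]
  where $\Init_{i,\gamma}$ is $A?$ if $c_0(i)=\gamma$, and is the empty union
  otherwise. (An empty union stands for $A?\cdot p_0^-$, which is empty in
  $\B$.) This test succeeds at a stack $u$ iff the topmost item that writes to
  $i$ writes $\gamma$, or no item writes to $i$ and $c_0(i)=\gamma$. That is,
  it succeeds iff $\conf(u)(i)=\gamma$. So for a rule $t$ with guard
  $\{0\mapsto(s,i),\ i\mapsto\sigma\}$, the test
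  $\Guard_t=\Read_{0,(s,i)}\cdot\Read_{i,\sigma}$ succeeds at $u$ iff $t$
  applies to $\conf(u)$.

  \step{The query.}
  Let $E=(\Call\cup\Done\cdot\Next)^*\cdot\Done$, where
  \[
    \Call=\bigcup_t\Guard_t\cdot\push\,[t,0],\qquad
    \Done=\bigcup_t\pop\,[t,k_t],\qquad
    \Next=\bigcup_{t,\ j<k_t}\pop\,[t,j]\cdot\push\,[t,j+1].
  \]
  There are $O(m)$ items, so $E$ can be built in polynomial time. All three
  expressions lead from stacks only to stacks.

  \step{If $M$ accepts $w$, then $E$ leads from $\varepsilon$ to
  $\varepsilon$.}
  We show that $E$ leads from $u$ to $u$ whenever $\conf(u)$ is accepting, by
  induction on a derivation of $\conf(u)$ by \eqref{eq:acc}. Let $t$ be the
  last rule of the derivation. Then $\Call$ leads from $u$ to $u[t,0]$. For
  $j<k_t$, the induction hypothesis applies to
  $\conf(u[t,j])=\conf(u)\oplus e^t_{j+1}$, so $E\cdot\Next$ leads from
  $u[t,j]$ to $u[t,j+1]$. Finally, $\Done$ leads from $u[t,k_t]$ to $u$. Since
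  $E\cdot\Next$ is contained in $(\Call\cup\Done\cdot\Next)^*$, the whole walk
  matches $E$.

  \step{If $E$ leads from $\varepsilon$ to $\varepsilon$, then $M$ accepts
  $w$.}
  Call a stack \emph{sound} if, for each of its prefixes $u[t,j]$, the rule
  $t$ applies to $\conf(u)$ and
  $\conf(u)\oplus e^t_1,\dots,\conf(u)\oplus e^t_j$ are accepting. By
  \eqref{eq:acc},
  \begin{equation}\label{eq:done}
    \text{if $u[t,k_t]$ is sound, then $\conf(u)$ is accepting.}
  \end{equation}
  The empty stack is sound, and $\Call$ preserves soundness because it tests
  the guard. A step of $\Done\cdot\Next$ leads from some $u[t,j][t',k_{t'}]$
  with $j<k_t$ to $u[t,j+1]$. If the former stack is sound, then
  $\conf(u[t,j])=\conf(u)\oplus e^t_{j+1}$ is accepting by \eqref{eq:done}, so
  the latter is sound too. Hence, in a walk from $\varepsilon$ to
  $\varepsilon$ that matches $E$, the final $\Done$ starts from a sound stack
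  $[t,k_t]$. By \eqref{eq:done}, $\conf(\varepsilon)=c_0$ is accepting.
\end{proof}

\section{Data Complexity via Truncation}\label{sec:data}

We now turn to the \nl{} upper bound, which is independent of
Section~\ref{sec:lower}. Fix a \dlr{} TBox $\T$ and a CN2RPQ $q$. We may
discard assertions about concept and role names that occur in neither, so the
signature is fixed and finite.

\subsection{Canonical Models}

Let $\K=(\T,\A)$ be consistent, and let $\vec a$ be a candidate answer. We
recall the usual canonical model $\I$. Its elements are the words
$ar_1\cdots r_n$ with $n\geq0$, where $a$ is an individual of $\A$, $q$ or
$\vec a$, and the $r_i$ are roles such that $\K\models\exists r_1(a)$ (if
$n\geq1$) and $\T\models\exists r_i^-\sqsubseteq\exists r_{i+1}$ for
$1\leq i<n$. We call $n$ the \emph{depth} of the element. The individuals
satisfy exactly the assertions entailed by $\K$. An element $ur$ belongs to a
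concept name $A$ iff $\T\models\exists r^-\sqsubseteq A$, and $(u,ur)$ belongs
to a role $r'$ iff $\T\models r\sqsubseteq r'$. There are no other edges.

Sending each $ur$ to an $r$-successor of the image of $u$ gives a homomorphism
from $\I$ into any model of $\K$. In particular, $\I$ satisfies the inclusions
with $\bot$. It satisfies the other inclusions and $\A$ by construction, so it
is a universal model.

Let $\I_n$ be the restriction of $\I$ to depth at most $n$, and let $\tau(u)$
be the set of roles $r$ such that $ur$ is an element. For a set $\tau$ of
roles, let $U(\tau,n)$ be the tree formed by $\varepsilon$ and the words
$r_1\cdots r_h$ with $1\leq h\leq n$, $r_1\in\tau$ and
$\T\models\exists r_i^-\sqsubseteq\exists r_{i+1}$ for $1\leq i<h$. Its edges
and concept names are defined as above, except that the root $\varepsilon$
belongs to no concept name and is marked by a constant. These trees do not
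depend on $\A$. Moreover,
\begin{equation}\label{eq:glue}
  \text{$\I_{j+n}$ is obtained from $\I_j$ by attaching $U(\tau(u),n)$ at each
  element $u$ of depth $j$.}
\end{equation}

\subsection{Cutting the Trees}

Write $\J\equiv_k\J'$ if two structures satisfy the same sentences of monadic
second-order logic (MSO) of quantifier rank at most $k$. We use two textbook
facts \citep[Chapter~7]{Libkin04}. Over a finite signature of relations and
constants, $\equiv_k$ has finitely many classes. Also, $\J\equiv_k\J'$ iff
Duplicator wins the $k$-round Ehrenfeucht--Fra\"{\i}ss\'e game with element
and set moves on $\J$ and $\J'$.

\begin{lemma}\label{lem:cut}
  There is a number $d$, depending only on $\T$ and $q$, such that
  $\I\models q(\vec a)$ iff $\I_d\models q(\vec a)$.
\end{lemma}

\begin{proof}
  The query $q$ is expressible in MSO: the expression $E^*$ leads from $x$ to
  $y$ iff every set that contains $x$ and is closed under $E$ contains $y$,
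  and all other constructs are first-order. Let $k$ be the quantifier rank of
  the resulting formula. There are finitely many sets $\tau$, so the
  pigeonhole principle gives $d\geq0$ and $e\geq1$ such that
  \[
    U(\tau,d)\equiv_k U(\tau,d+e)\quad\text{for all }\tau .
  \]
  By \eqref{eq:glue}, it follows that $\I_{j+d}\equiv_k\I_{j+d+e}$ for every
  $j$, with $\vec a$ and the individuals of $q$ as constants. Indeed,
  Duplicator copies moves inside $\I_j$, and plays her winning strategy
  separately in each pair of attached trees, splitting a set move into its
  parts. The strategies agree at the roots because these are constants. She
  wins because every edge lies within $\I_j$ or within a single tree.

  Hence $\I_d,\I_{d+e},\I_{d+2e},\dots$ all agree on $q(\vec a)$. If
  $\I\models q(\vec a)$, then finitely many elements of $\I$ witness this, so
  $q(\vec a)$ holds in one of these structures, and thus in $\I_d$. The
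  converse holds because $\I_d$ is a substructure of $\I$.
\end{proof}

\begin{theorem}\label{thm:data}
  CN2RPQ answering in \dlr{} is \nl-complete in data complexity.
\end{theorem}

\begin{proof}
  For a fixed \dlr{} TBox, consistency and entailment of concept and role
  assertions are first-order queries over the ABox \citep{CDLLR07}, and so are
  decidable in logarithmic space. If $\K$ is inconsistent, we accept.
  Otherwise, as $d$ is a constant, we can compute $\I_d$ in logarithmic space.
  By Fact~\ref{fact:universal} and Lemma~\ref{lem:cut}, it remains to evaluate
  the fixed query $q$ in this finite structure. This is in \nl: we guess the
  values of the variables and follow each NRE nondeterministically, storing
  one current element per level of nesting. Hardness holds for the empty TBox
  and the query $p^*(x,y)$, which expresses graph reachability.
\end{proof}

\section{Conclusions and Future Work}

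We have reproved the \exptime-hardness of N2RPQ answering in \dlc{} and \el.
All that the reduction needs from the ontology is an infinite binary tree, and
all that it needs from nesting is the ability to look up a value and come
back. We have also reproved the \nl{} data complexity of CN2RPQs in \dlr. That
argument recovers the complexity bound but does not replace the algorithm of
\citet{BCOS14}, which also covers $\mathcal{ELHI}_\bot$ and is intended as a
basis for implementation. The depth $d$ can be computed by exhaustive search,
but the bound obtained by counting MSO types is very large. It would be useful
to know the optimal truncation depth in terms of the TBox and the query.

\end{document}
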